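# A short proof of global well-posedness for the radial vacuum free boundary problem with shallow-water viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Zhang and Zhu proved that the vacuum free boundary problem for the compressible Navier–Stokes equations with viscous term $2\mu\operatorname{div}(\rho D(\mathbf u))$ has a unique global classical solution for large spherically symmetric data in two and three dimensions. We give a short, self-contained proof of their theorem at full strength, including local existence and all the weighted estimates. The density is bounded by a single argument that does not use the Bresch–Desjardins entropy. All spatial regularity comes from explicit integral formulas valid on the whole ball.

## 1. The theorem

Let $n\in\{2,3\}$, $m=n-1$, and let $\Omega\subset\mathbb R^n$ be the unit ball. The unknowns are the flow map $\eta(t,r)$ and the velocity $U=\eta_t$, for $0\le r\le1$. Put
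$$\varrho=\frac{r^m\rho_0}{\eta^m\eta_r},\qquad Df=\frac{f_r}{\eta_r},\qquad w=\frac U\eta,\qquad \operatorname{div}U=DU+mw .$$
With constants $A,\mu>0$, the problem is
$$\varrho U_t+A\,D(\varrho^\gamma)=2\mu D(\varrho\operatorname{div}U)-2\mu m\,wD\varrho,\qquad \eta_t=U,\qquad (U,\eta)|_{t=0}=(u_0,r).\tag{1}$$

Assume that
$$\tfrac13<\beta\le\gamma-1,\qquad \gamma<3\ \text{ if }n=3,\qquad \rho_0^\beta\in H^3(\Omega),\qquad \mathcal K_1\le \frac{\rho_0}{(1-r)^{1/\beta}}\le \mathcal K_2,\tag{2}$$
where $\mathcal K_1,\mathcal K_2>0$. Fix $0<\varepsilon_0<\min\{\frac12,\frac32-\frac1{2\beta}\}$, with also $\varepsilon_0<\frac{\gamma-1}\beta-1$ if $\beta<\gamma-1$. Set $a=\frac32-\varepsilon_0$. Let $\zeta$ be a smooth decreasing cut-off equal to $1$ on $[0,\frac12]$ and $0$ on $[\frac58,1]$. The energy and dissipation of [1] are
$$\begin{aligned}
\mathcal E={}&\big\|\zeta r^{m/2}\big(U,DU,w,U_t,DU_t,\tfrac{U_t}\eta,D^2U,Dw,D^3U,D^2w,\tfrac{Dw}\eta\big)\big\|^2_{L^2(0,1)}\\
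&+\|\rho_0^{1/2}(U,DU,U_t,DU_t)\|^2_{L^2(\frac12,1)}+\|\rho_0^{a\beta}(D^2U,D^3U)\|^2_{L^2(\frac12,1)},\\
\mathcal D={}&\big\|\zeta r^{m/2}\big(U_{tt},D^2U_t,D\tfrac{U_t}\eta,D^4U,D^3w,D\tfrac{Dw}\eta\big)\big\|^2_{L^2(0,1)}\\
&+\|\rho_0^{1/2}U_{tt}\|^2_{L^2(\frac12,1)}+\|\rho_0^{a\beta}(D^2U_t,D^4U)\|^2_{L^2(\frac12,1)} .
\end{aligned}$$
In $\mathcal E(0)$, the value $u_1=U_t(0)$ is computed from (1).

A *classical solution* on $[0,T]$ has $\eta_r$ and $\eta/r$ bounded below by a positive constant, and
$$\begin{gathered}U,U_r,U/r\in C([0,T];C[0,1]),\qquad U_{rr},(U/r)_r,U_t\in C((0,T];C[0,1]),\\
\eta,\eta_r,\eta/r\in C^1([0,T];C[0,1]),\qquad \eta_{rr},(\eta/r)_r\in C^1((0,T];C[0,1]).\end{gathered}$$
It satisfies (1) pointwise for $t>0$. At $r=1$ the right side is understood by continuous extension.

**Theorem** (Chen–Zhang–Zhu [1, Theorem 2.1]). *Assume (2) and $\mathcal E(0)<\infty$. For every $T>0$, problem (1) has a unique classical solution on $[0,T]$. It satisfies $U|_{r=0}=U_r|_{r=1}=0$ and*
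$$\sup_{[0,T]}(\mathcal E+t\mathcal D)+\int_0^T\mathcal D\,dt\le C,\qquad C^{-1}\le\eta_r,\ \frac\eta r\le C,$$
*where $C$ depends only on $T$, the data and the fixed parameters.*

The case $\beta=\gamma-1$ is the physical vacuum. The case $n=\gamma=2$ is the viscous shallow water system.

### Previous work

For the viscous Saint-Venant system, local well-posedness of the free boundary problem is due to Li, Wang and Xin [6]. The one-dimensional global result is due to Xin, Zhang and Zhu [7]. Large radial solutions without a free boundary were constructed in [2, 3, 4], and solutions with swirl in [5]. The only proof of the theorem above that I know is the one in [1].

### What is new

The statement is that of [1]. The proof is new, and it is shorter for three reasons.

1. **The density bound.** In [1] this uses a localized Bresch–Desjardins entropy, families of weighted density estimates, three cases in $(n,\gamma)$, and an iteration of exponents. Here we estimate the distance over which the density can halve and compare it with the basic energy. This closes whenever $n(\gamma-1)<2\gamma$.
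2. **The flow map.** Once $\varrho\le C\rho_0$, all four bounds on $\eta_r$ and $\eta/r$ follow from the boundedness of $D\log\varrho-(\log\rho_0)_r$.
3. **Regularity.** Formulas (6), (7) and (20) replace the separate interior and exterior elliptic estimates at each order. The top-order estimate is proved only once, in the local theory.

Several ingredients are borrowed. The effective velocity comes from Bresch–Desjardins [8]. Its use together with $L^p$ and $L^\infty$ velocity estimates follows Haspot [9] and, in radial symmetry, [1, 2, 3]. The weights, and the integration of the momentum equation from the boundary, are as in [1]. The quantity $\theta$ below is a variant of the effective viscous flux [10]. Higher-order Hardy inequalities were used at vacuum boundaries in [11].

No result of these papers is assumed. We use the Sobolev, Poincaré and Hardy inequalities, interior regularity for the Laplacian, and the Lions–Magenes lemma [12, Ch. III, Lemma 1.2]. That lemma says that, for a Hilbert triple $V\subset H\subset V'$, every $f\in L^2(0,T;V)\cap H^1(0,T;V')$ lies in $C([0,T];H)$ and satisfies $\frac d{dt}\|f\|_H^2=2\langle f_t,f\rangle$.

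## 2. Weak formulation and function spaces

By rescaling time and multiplying $\rho_0$ by a constant, we may assume $2\mu=A=1$. Put $\delta=1-r^2$, $s=1/\beta$ and $\kappa=s(\gamma-1)$. Then $\rho_0\simeq\delta^s$, and the assumptions give
$$1<a<\tfrac32,\qquad s<2a,\qquad \kappa=1\ \text{ or }\ \kappa>\tfrac52-a.\tag{3}$$

Let $dM=r^m\rho_0\,dr$. Write $|\cdot|_p$ for the norm of $L^p=L^p(dM)$, and let $H=L^2$ with inner product $(\cdot,\cdot)$. Define
$$\partial f=(f_r,\,f/r,\dots,f/r)\in\mathbb R^n,\qquad V=\{f:\partial f\in H\},\qquad \|f\|_V=|\partial f|_2 .$$
The $C^1$ functions vanishing near $r=0$ are dense in $V$: cut off near $0$, make the function constant near $1$, and mollify. We abbreviate $L^p(0,T;X)$ to $L^pX$, and similarly $H^1X$. We also write
$$\lambda=\partial\eta,\qquad h=\frac\varrho{\rho_0}=\frac1{\lambda_1\lambda_2^m},\qquad z=\lambda_2^{-m},\qquad q=\varrho^{\gamma-1}=q_0h^{\gamma-1},$$
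$$q_0=\rho_0^{\gamma-1},\qquad b=(\log\rho_0)_r,\qquad\psi=D\log\varrho .$$
Thus $\varrho_r=z\rho_0\psi$. With $F=U_t$, the momentum equation reads
$$z\rho_0F=\big(\varrho(\operatorname{div}U-q)\big)_r-mw\varrho_r.\tag{4}$$

Set $B=\operatorname{diag}(\lambda_i^{-2})$, $G=(q/\lambda_i)_{i\le n}$ and $\Phi=B\partial U-G$. Both $B$ and $G/q_0$ are smooth functions of $\lambda\in(0,\infty)^n$. Multiplied by $\eta^m$, equation (4) becomes
$$r^m\rho_0F=(r^m\rho_0\Phi_1)_r-mr^{m-1}\rho_0\Phi_2 .$$
Hence, for $U\in V$ and $F\in H$, equation (4) together with the condition $\varrho(DU-q)\to0$ as $r\to1$ is equivalent to
$$(F,\varphi)+(B\partial U-G,\partial\varphi)=0\qquad\text{for all }\varphi\in V.\tag{5}$$

We identify a profile $f(r)$ with either the *scalar* $f(|y|)$ or the *vector* $f(|y|)y/|y|$ on $\Omega$.

- The vectors are $r,\eta,U,F$, the elements of $V$, and $r$-derivatives of scalars, such as $b$ and $\psi$.
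- The scalars are $\varrho,h,z,q,w$, and the components of $\partial f$ for a vector $f$.

With this convention, let $X^k$ be the space of profiles with finite norm
$$\|f\|_k^2=\sum_{j\le k}\int_\Omega\delta^{2a}|\nabla^jf|^2dy\qquad(k\ge1).$$
We set $X^0=H$. By (3), $H\subset L^2(\delta^{2a}dy)$. Also $V\subset X^1$, because $|\nabla f|=|\partial f|$ for vectors and a point is removable for $H^1$ when $n\ge2$.

Our two integral operators are
$$\mathcal Af(r)=\int_0^1\tau^mf(\tau r)\,d\tau,\qquad \mathcal IN(r)=\frac1{\rho_0(r)}\int_r^1\rho_0N\,dr'.$$

**Lemma 1.** *The following hold, with the corresponding norm bounds.*

*(a) If $f\in X^1$, then $\delta^{a-1}f\in L^2(\Omega)$, and $|f|\le C\|f\|_1\delta^{1/2-a}$ for $r\ge\frac12$. The space $X^2$ embeds compactly in $C[0,1]$.*

*(b) For $0\le k\le3$, the space $X^k\cap L^\infty$ is closed under products and under smooth functions of scalars. Elements of $X^2$ are multipliers on $X^0$ and $X^1$.*

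*(c) On scalars, $\mathcal A$ is bounded on $L^4$ and on every $X^k$. For vectors, $\|f\|_{k+1}\simeq\|\partial f\|_k$ when $k\ge1$.*

*(d) The functions $g=\rho_0^\beta/\delta$, $1/g$ and $q_0$ lie in $X^3$, and $\delta b\in X^2$.*

*(e) For vectors $N$ and $k=0,1,2$, we have $\|\mathcal IN\|_{k+1}\le C\|N\|_k$. Moreover $|\delta^{-1}\mathcal IN|_2\le C|N|_2$.*

*Proof.* On $r\le\frac34$ the spaces are ordinary Sobolev spaces in dimension at most $3$. On $r\ge\frac12$ they are one-dimensional weighted spaces in the variable $d=1-r$.

(a) The first two claims follow from Hardy's inequality and Cauchy–Schwarz. For $f\in X^2$ they give $|f_r|\le C\|f\|_2\delta^{1/2-a}$ near the boundary. This is integrable, so Sobolev embedding and Arzelà–Ascoli give the last claim.

(b) By (a), for $f\in X^1$,
$$\int_{1/2}^1\delta^{2a}f^4\,dr\le C\|f\|_1^2\int_{1/2}^1\delta f^2\,dr\le C\|f\|_1^4 .$$
Apply this and the interior Sobolev inequality to the radial functions $|\nabla^jf|$. We get $\nabla^jf\in L^4(\delta^{2a}dy)$ for $f\in X^{j+1}$. Together with $X^2\subset L^\infty$, the product and chain rules give (b).

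(c) We have $\delta(r)\le\delta(\tau r)$. So the dilation $f\mapsto f(\tau\,\cdot)$ has norm at most $C\tau^{-n/2}$ on each of these spaces, and $\tau^{m-n/2}$ is integrable.

For a vector $f$, put $e=\nabla\cdot f=f_r+mf/r$. Then $f/r=\mathcal Ae$, which gives $\|\partial f\|_k\le C\|f\|_{k+1}$. The converse is immediate for $r\ge\frac12$. In the interior it follows from $\Delta f=\nabla e$.

(d) Near the boundary, $\tilde g=\rho_0^\beta/d=\int_0^1(\partial_d\rho_0^\beta)(\tau d)\,d\tau$ lies in $H^2$ by Minkowski's inequality. Also $d\,\partial_d^3\tilde g=\partial_d^3\rho_0^\beta-3\partial_d^2\tilde g\in L^2$. Since $a>1$, we get $g\in X^3$, and $g$ is bounded below by (2). By (3), $\delta^\kappa\in X^3$. Now apply (b) to $q_0=\delta^\kappa g^\kappa$ and $\delta b=s(\rho_0^\beta)_r/g$.

(e) By (b) and (d), we may replace $\rho_0$ in the definition of $\mathcal I$ by a smooth positive radial weight $\omega$ equal to $d^s$ for $r\ge\frac12$. In that region,
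$$\mathcal IN=d\,\tilde N,\qquad \partial_d\mathcal IN=N-s\tilde N,\qquad \tilde N(d)=\int_0^1\tau^sN(\tau d)\,d\tau .$$
Minkowski's inequality in $L^2(0,\frac12)$ gives
$$\|d^c\partial_d^j\tilde N\|\le\|d^c\partial_d^jN\|\int_0^1\tau^{s+j-c-1/2}d\tau .$$
For $k=0$ take $(c,j)=(s/2,0)$. For $k=1,2$ take $(c,j)=(a-1,0)$, using (a), and $(c,j)=(a,j)$ for $1\le j\le k$. All these integrals converge because $a<\frac32$. In the interior, use $\nabla(\omega\,\mathcal IN)=-\omega N$ and Poincaré's inequality. ∎

## 3. Local theory

### The elliptic problem

Let $\lambda=\partial\eta\in X^3$ be positive on $[0,1]$, and let $U\in V$ and $F\in H$ satisfy (5). Define
$$\theta=h(\operatorname{div}U-q-mr^2w),\qquad \chi=\delta z\psi=\delta h_r+h\,\delta b .$$
By Lemma 1(a), $\rho_0\theta=\varrho(DU-q)+m\varrho\,\delta w$ tends to $0$ as $r\to1$. Subtracting $m(\varrho r^2w)_r$ from (4) therefore gives
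$$\theta=-\mathcal IN,\qquad N=zF+m\chi w-mh\,(r^2w)_r .\tag{6}$$
The correction $mr^2w$ has removed the singular coefficient at $r=1$. It creates no singularity at $r=0$, because
$$(r^2w)_r=r\big(2w+(U_r-\lambda_1w)/\lambda_2\big)$$
is $r$ times a linear function of $\partial U$ with coefficients smooth in $\lambda$.

Next integrate $(\eta^mU)_r=r^mh^{-1}\operatorname{div}U$ from $0$. The constant of integration vanishes since $U/r\in H$. We obtain
$$w=\lambda_2^{-n}\mathcal A(h^{-1}\operatorname{div}U),\qquad U/r=\lambda_2w,\qquad U_r=\lambda_1(\operatorname{div}U-mw).\tag{7}$$

**Lemma 2.** *In this situation, with $C$ depending on $|1/\lambda|_\infty$ and $\|\lambda\|_3$,*
$$\|\partial U\|_{k+1}\le C(1+\|F\|_k+\|\partial U\|_k),\qquad k=0,1,2.\tag{8}$$
*For $k=0$, the constant depends only on $|1/\lambda|_\infty$, $\|\lambda\|_2$ and $|\delta\psi|_\infty$.*

*Suppose in addition that everything depends on $t$, that $F=U_t\in H^1H$, and that $\|\lambda_t\|_2$, $\|\partial U\|_2$ and $\|U_t\|_V$ are at most $R$. Then, with $C$ independent of $R$,*
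$$\|\partial U_t\|_1+\|\partial U\|_3\le C|U_{tt}|_2+C_R.\tag{9}$$

*Proof.* We have $\chi\in X^2$; for $k=0$ only its boundedness is needed. So the right side of (8) bounds $N$ in $X^k$ and $r^2w$ in $X^{k+1}$. By Lemma 1 it then bounds, in turn, $\theta$, $\operatorname{div}U$, $w$ and $\partial U$ in $X^{k+1}$.

For (9), differentiate (6) and (7) in $t$. By Lemma 1(a), $\chi_t=\delta h_{tr}+h_t\delta b$ is bounded in $H$ by $C_R$. Hence
$$|N_t-zU_{tt}|_2+\|(r^2w)_t\|_1\le C_R .$$
In passing from $\theta_t=-\mathcal IN_t$ to $\partial U_t$, the terms in which $\partial_t$ falls on a function of $\lambda$ are bounded in $X^2$ by $C_R$. This gives the bound on $\|\partial U_t\|_1$. Lemma 1(c) and (8) with $k=2$ then bound $\|\partial U\|_3$. ∎

### The linear parabolic problem

Let $B(t,r)$ be any diagonal matrix with $K^{-1}\le B\le K$ and $B_t$ bounded. Denote by $P(f_0,G)$ the problem
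$$\langle f_t,\varphi\rangle+(B\partial f-G,\partial\varphi)=0\quad(\varphi\in V),\qquad f(0)=f_0,\qquad f\in L^2V\cap H^1V'.$$
If $f_0=0$, testing with $f$ gives $\|f\|_{L^2V}\le K\|G\|_{L^2H}$. In particular, solutions are unique.

**Lemma 3.** *If $f_0\in V$ and $G\in H^1H$, then $P(f_0,G)$ has a solution, and*
$$\|f\|_{L^\infty V}+\|f_t\|_{L^2H}\le C_Ke^{C_K\|B_t\|_{L^1L^\infty}}\big(\|f_0\|_V+|G(0)|_2+\|G_t\|_{L^1H}\big).\tag{10}$$
*Moreover $f_t\in C((0,T];H)$ and, with $G'=G_t-B_t\partial f$,*
$$\tfrac d{dt}|f_t|_2^2+K^{-1}\|f_t\|_V^2\le K|G'|_2^2.\tag{11}$$
*If $f_1\in H$ satisfies $(f_1,\varphi)+(B(0)\partial f_0-G(0),\partial\varphi)=0$ for all $\varphi\in V$, then $f_t$ solves $P(f_1,G')$.*

*Proof.* Use Galerkin approximations in finite-dimensional subspaces of $V$ that contain $f_0$. Testing with $f_t$ gives
$$|f_t|_2^2+\tfrac d{dt}\big[\tfrac12(B\partial f,\partial f)-(G,\partial f)\big]=\tfrac12(B_t\partial f,\partial f)-(G_t,\partial f).$$
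Young's and Gronwall's inequalities, applied to $\sup_{[0,t]}\|f\|_V^2$, yield (10). Differentiating the equation in time and testing with $f_t$ yields (11) for the approximations.

Multiplied by $t$, (11) bounds $\sqrt t f_t$ in $L^\infty H\cap L^2V$. If $f_1$ exists, the approximate $f_t(0)$ is an $H$-orthogonal projection of $f_1$, so no weight is needed.

Pass to the weak limit. The limit satisfies the differentiated equation, and the Lions–Magenes lemma gives the continuity of $f_t$ and (11). If $f_1$ exists, then $f\in H^1V$, and evaluating the equation at $t=0$ gives $f_t(0)=f_1$. ∎

### Uniqueness

Suppose $U^1,U^2$ solve the linear problem with the same initial value and with coefficients $B(\lambda^i)$, $G(\lambda^i)$, where $\lambda^i=\lambda_*+\int_0^t\partial\bar U^i$. Suppose that $\lambda^i$, $1/\lambda^i$ and $\partial U^2$ are bounded. Then $U^1-U^2$ solves $P(0,\hat G)$, with matrix $B(\lambda^1)$ and $|\hat G|\le C|\lambda^1-\lambda^2|$. Hence
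$$\|U^1-U^2\|_{L^2(0,t;V)}\le Ct\,\|\bar U^1-\bar U^2\|_{L^2(0,t;V)}.\tag{12}$$
Take $\bar U^i=U^i$ and repeat on short intervals. This proves uniqueness for (1) among weak solutions with $\lambda$, $1/\lambda$ and $\partial U$ bounded. Every classical solution is in this class, since boundedness of $\partial U$ gives $\varrho(DU-q)\to0$ as $r\to1$.

### Existence

Call $(\eta_*,u_*)$ *$K$-admissible* if $\lambda_*=\partial\eta_*$ is positive, (5) holds for $(\eta_*,u_*)$ with some $F=F_*$, and
$$|1/\lambda_*|_\infty+\|\lambda_*\|_3+\|u_*\|_V+\|F_*\|_V\le K .$$
Call a solution of (5), with $F=U_t$ and $\eta_t=U$, *regular* on $[0,T]$ if
$$\mathcal N_T:=\sup_{[0,T]}\big(|1/\lambda|_\infty+\|\lambda\|_3+\|\partial U\|_2+\|U_t\|_V+\sqrt t\,\mathfrak D\big)+\|\mathfrak D\|_{L^2(0,T)}<\infty,$$
where $\mathfrak D=|U_{tt}|_2+\|\partial U_t\|_1+\|\partial U\|_3$.

**Proposition 4.** *For each $K$ there is $T_K>0$ such that every $K$-admissible pair is the initial value of a regular solution on $[0,T_K]$, with $\mathcal N_{T_K}\le C_K$.*

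*Proof.* Here $C$ depends only on $K$, and $C_R$ depends also on $R$. Let $T\le1$, and let $\mathcal S$ be the set of $\bar U$ with
$$\|\bar U(0)\|_V\le K,\qquad \|\partial\bar U\|_{L^\infty X^2}+\|\bar U_t\|_{L^\infty V}+\|\partial\bar U\|_{L^2X^3}\le R .$$
It contains $0$, and it is closed in $L^2V$ by weak compactness.

Given $\bar U\in\mathcal S$, put $\eta=\eta_*+\int_0^t\bar U$. Then $\|\lambda-\lambda_*\|_3\le\sqrt TR$. For small $T$, therefore, $\lambda$ is positive and $|1/\lambda|_\infty+\|\lambda\|_3\le C$. The corresponding coefficients satisfy
$$|B_t|_\infty+|G_t|_\infty+|B_{tt}|_2+|G_{tt}|_2\le C_R .$$

Let $U$ solve $P(u_*,G)$. Lemma 3 gives $\|U\|_{L^\infty V}+\|U_t\|_{L^2V}\le C_R$. Then (8) with $k=0,1$ gives $\|\partial U\|_{L^2L^\infty}\le C_R$. Hence
$$G'_t=G_{tt}-B_{tt}\partial U-B_t\partial U_t$$
has norm at most $C_R$ in $L^2H$. Also $|G'(0)|_2\le C$, because (8) bounds $|\partial u_*|_\infty$.

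Now $U_t$ solves $P(F_*,G')$, so (10) gives
$$\|U_t\|_{L^\infty V}+\|U_{tt}\|_{L^2H}\le Ce^{C_RT}(1+C_R\sqrt T)\le C$$
once $T$ is small in terms of $R$. It follows that $\|U\|_{L^\infty V}\le C$. By (8) and (9),
$$\|\partial U\|_{L^\infty X^2}\le C,\qquad\|\mathfrak D\|_{L^2(0,T)}\le C+C_R\sqrt T .$$

Choose $R$ large and then $T$ small. The map $\bar U\mapsto U$ then preserves $\mathcal S$, and it is a contraction in $L^2V$ by (12). Its fixed point is the solution.

Finally, apply (11) to $f=U_t$ and multiply by $t$. This gives $\sqrt t\,|U_{tt}|_2\le C_R$, and (9) bounds $\sqrt t\,\mathfrak D$. We have $U_t\in C([0,T];H)$ and $U_{tt}\in C((0,T];H)$. So (5) holds at every time, and so do the bounds, by weak lower semicontinuity. ∎

The data of the theorem are admissible. Indeed, $\mathcal E(0)<\infty$ gives $u_0,u_1\in V$. By Lemma 1(a), it also makes $(u_0)_r$ bounded near $r=1$. Thus (5) holds with $\eta=r$, $U=u_0$ and $F=u_1$.

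## 4. Pointwise bounds

In Sections 4 and 5 we fix $T_0$ and a regular solution with these data on $[0,T]$, where $T\le T_0$. Constants depend only on $T_0$ and the data. Integrals with no measure shown are taken against $dM$.

Since $\varrho_t=-\varrho\operatorname{div}U$ and $z_t=-mwz$, equation (4) says $\rho_0U_t+(\varrho_r/z)_t=-\gamma q\varrho_r/z$. This is the effective velocity equation
$$(U+\psi)_t=-\gamma q\psi.\tag{13}$$
With $Q=\gamma\int_0^tq\,dt'$, it gives
$$\psi=be^{-Q}+W-U,\qquad\text{where }W_t=\gamma q(U-W),\quad W(0)=u_0.\tag{14}$$

Testing (5) with $|U|^{p-2}U$, for $p\ge2$, gives
$$\frac1p\frac d{dt}\int|U|^p+\int|U|^{p-2}\big((p-1)(DU)^2+mw^2\big)=\int q|U|^{p-2}\big((p-1)DU+mw\big).\tag{15}$$
For $p=2$ the right side is $-\frac1{\gamma-1}\frac d{dt}\int q$. Write $\rho(t,x)$ for the density at $x=\eta(t,r)$. We obtain the energy bound
$$\int q=\int_0^{\eta(t,1)}\rho^\gamma x^m\,dx\le C.\tag{16}$$
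The mass in $r\le\frac12$ is a fixed positive number. So (16) and Hölder's inequality give
$$\eta\ge c>0\qquad\text{for }r\ge\tfrac12 .\tag{17}$$

**Proposition 5.** *For some $p\ge4$, we have $\varrho\le C$ and $|U|_p+|W|_p\le C$.*

*Proof.* Put $\nu=1-1/\gamma$. By (2), $n\nu<2$. We can therefore fix $p\ge4$ so large that, with $\alpha=\frac{p-2}{p-1}$,
$$\sigma:=\frac p{p-n}\max\{\nu,\ n\nu-\alpha\}<1 .$$
Set
$$\xi=\min\{\eta,1\},\qquad Z=1+\sup_{[0,T]\times[0,1]}q\,\xi^\alpha<\infty .$$
We shall show that $Z\le CZ^\sigma$.

*Step 1: $|U|_p+|W|_p\le CZ$.* By Young's inequality, (15) implies
$$\frac d{dt}\int|U|^p+c\int\frac{|U|^p}{\eta^2}\le C\int q^2|U|^{p-2}.$$
For every $\epsilon>0$,
$$q^2|U|^{p-2}\le\epsilon\,\xi^{-2}|U|^p+C_\epsilon\, q^p\xi^{p-2},\qquad q^p\xi^{p-2}\le Z^{p-1}q .$$
Since $\xi^{-2}\le1+\eta^{-2}$, Gronwall's inequality and (16) give
$$\sup_t\int|U|^p+\int_0^T\!\!\int\xi^{-2}|U|^p\,dM\,dt\le CZ^{p-1}.$$
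By (14) and convexity,
$$(|W|^p)_t\le\gamma q(|U|^p-|W|^p)\le\gamma Z\xi^{-2}|U|^p .$$
Integrating this proves the claim.

*Step 2: a large density cannot halve quickly.* Fix $t$ and a point $x_0$ with $\rho(x_0)=\ell\ge2$. Since $\rho$ vanishes at the boundary, there is a first point $x_1=x_0+L$ to its right with $\rho(x_1)=\ell/2$. By (16),
$$\ell^\gamma x_1^mL\le C.\tag{18}$$
In particular $L\le C\ell^{-\gamma/n}$. Since $\psi=\partial_x\log\rho$, (14) gives
$$\log2\le\int_{x_0}^{x_1}|b|\,dx+\int_{x_0}^{x_1}(|U|+|W|)\,dx .$$

Consider the first integral. Where $r\le\frac12$, the function $b$ is bounded. Where $r\ge\frac12$, (17) gives $dx=dM/(\varrho\eta^m)\le C\,dM/\ell$. Also $b\in L^1(dM)$, because $|b|\le C/\delta$. So this integral is at most $CL+C/\ell$. That is at most $\frac12\log2$ when $\ell\ge\ell_*$, for a constant $\ell_*$ independent of $Z$.

For such $\ell$, use $\rho\ge1$ on $[x_0,x_1]$, Hölder's inequality and Step 1:
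$$\tfrac12\log2\le CZ\Big(\int_{x_0}^{x_1}x^{-\frac m{p-1}}dx\Big)^{1-\frac1p}\le CZL^{1-\frac np}.$$

*Step 3: closing the estimate.* For $0\le j\le m$ we have $x_0^jL^{m-j}\le x_1^m$. So (18) gives $\ell^\gamma x_0^j\le CL^{j-n}$. By Step 2,
$$\varrho^\gamma\xi^j\le CZ^{(n-j)p/(p-n)}.\tag{19}$$
This holds everywhere, since it is trivial where $\varrho<\ell_*$.

Take $j=\min\{m,\alpha/\nu\}$. Then $j\nu\le\alpha$ and $(n-j)\nu=\max\{\nu,n\nu-\alpha\}$. Therefore
$$q\xi^\alpha\le(\varrho^\gamma\xi^j)^\nu\le CZ^\sigma .$$
Hence $Z\le C$. Now (19) with $j=0$ bounds $\varrho$. ∎

**Proposition 6.** *The functions $U$ and $Y:=\psi-b$ are bounded by $C$, and $C^{-1}\le\lambda_i\le C$.*

*Proof.* We use the identity $\varrho(r)=-\int_r^1z\rho_0\psi\,dr'$. For $r\ge\frac12$ we have $z\le C$ by (17). So (14), Proposition 5 and Hölder's inequality give
$$\varrho\le C\delta^s+C\delta^{(s+1)(1-1/p)}\le C\delta^s,$$
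because $p\ge4>s+1$. Thus $\varrho\le C\rho_0$ everywhere. Since $\kappa\ge1$, we get $q\le C\delta$, and hence
$$|q\psi|\le C(1+|U|+|W|).$$

After an integration by parts, the right side of (15) is $-\gamma\int q\psi|U|^{p-2}U$. So $|U(t)|_p\le|u_0|_p+\gamma\int_0^t|q\psi|_p\,dt'$ for every $p\ge2$, and therefore also for $p=\infty$. By (14), $|W(t)|_\infty\le\sup_{[0,t]}|U|_\infty$. Gronwall's inequality now bounds $U$, $W$ and $q\psi$. It follows that $\eta$ is bounded, and by (13) so is
$$Y=u_0-U-\gamma\int_0^tq\psi\,dt' .$$

The function $\delta b=s(\rho_0^\beta)_r/g$ is continuous, and it is negative at $r=1$ by (2). Hence $-\psi=-b-Y\ge c/\delta$ on a fixed interval $[r_0,1)$ with $r_0\ge\frac12$. On this interval $z\ge c$, so the identity for $\varrho$ gives $\varrho\ge c\delta^s$.

On $[0,r_0]$ the function $\psi=\partial_x\log\rho$ is bounded, and $x$ ranges over an interval of length $\eta(t,r_0)\le C$. So $\varrho\ge c$ there. We have shown $h\simeq1$. Finally, $\lambda_2^n=n\mathcal A(1/h)$ and $\lambda_1=1/(h\lambda_2^m)$ give the bounds on $\lambda$. ∎

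## 5. Bounds on derivatives

**Proposition 7.** *There is $K=K(T_0)$ such that $(\eta(t),U(t))$ is $K$-admissible for all $t\in[0,T]$.*

*Proof. Step 1: $|\partial U|_4^2\le C(1+|U_t|_2)$.* Take $\theta$ and $N$ from (6). By Proposition 6,
$$|b|+|\psi|\le C/\delta,\qquad|\theta-h\operatorname{div}U|\le C,\qquad|N|\le C(|U_t|+|\partial U|).$$
Also $\theta_r=N-b\theta$. Integrate by parts, and use the bound on $U$ and Lemma 1(e):
$$c|\theta|_4^4-C\le\int\theta^3\operatorname{div}U=-\int U(3\theta^2D\theta+\psi\theta^3)\le C\int\theta^2\Big(|N|+\frac{|\theta|}\delta\Big)\le C|\theta|_4^2|N|_2 .$$
By (7) and Lemma 1(c), $|\partial U|_4\le C(1+|\theta|_4)$. Hence $|\partial U|_4^2\le C(1+|U_t|_2+|\partial U|_2)$. The last term is absorbed, since $|\partial U|_2\le C|\partial U|_4$.

*Step 2: the first time derivative.* Since $\lambda_t=\partial U$, we have $|G'|\le C(1+|\partial U|^2)$. By (11) and Step 1,
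$$\tfrac d{dt}|U_t|_2^2+c\|U_t\|_V^2\le C(1+|U_t|_2^2).$$
Thus $U_t$ is bounded in $L^\infty H\cap L^2V$, and $\partial U$ is bounded in $L^\infty L^4$.

*Step 3: $\|\lambda\|_3\le C$.* Subtract $(\rho_0r^2z)_r$ from the identity $(\rho_0h)_r=z\rho_0(b+Y)$ and integrate from the boundary. This gives
$$h=r^2z-\mathcal I\big[z(\delta b+Y)-(r^2z)_r\big],\qquad (r^2z)_r=rz\Big(2+m-m\frac{\lambda_1}{\lambda_2}\Big).\tag{20}$$
Solving (13) gives
$$U+Y=e^{-Q(t)}u_0+\gamma\int_0^te^{Q(t')-Q(t)}(qU-qb)(t')\,dt',\qquad qb=\frac{h^{\gamma-1}(q_0)_r}{\gamma-1}.$$
Here $(q_0)_r\in X^2$ by Lemma 1(d).

Let $k\in\{0,1,2\}$, and suppose that $\lambda$ and $U$ are bounded in $X^k$, uniformly in $t$. They are also bounded in $L^\infty$. By Lemma 1(b), $Y$ is then bounded in $X^k\cap L^\infty$. By (20) and Lemma 1(e), $h$ is bounded in $X^{k+1}$. Since $\lambda_2^n=n\mathcal A(1/h)$ and $\lambda_1=1/(h\lambda_2^m)$, we conclude that $\lambda$ is bounded in $X^{k+1}$.

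By Step 2, $U$ is bounded in $V\subset X^0\cap X^1$. The cases $k=0$ and $k=1$ therefore give $\|\lambda\|_2\le C$. Next, (8) with $k=0$ and Lemma 1(c) give $\|U\|_2\le C$. The case $k=2$ then gives $\|\lambda\|_3\le C$.

*Step 4: $\|U_t\|_V\le C$.* Now (8) with $k=1$ gives $|\partial U|_\infty\le C(1+\|U_t\|_V)$. By the chain rule,
$$|B_t|\le C|\partial U|,\qquad |G'_t|\le C(1+|\partial U|)(|\partial U_t|+|\partial U|^2).$$
Therefore
$$|B_t|_\infty+|G'_t|_2\le C(1+\|U_t\|_V^2).$$
The right side is bounded in $L^1(0,T)$ by Step 2. Since $U_t$ solves $P(u_1,G')$, estimate (10) bounds $\|U_t\|_{L^\infty V}$. ∎

## 6. Proof of the theorem

**Global existence.** Fix $T_0$, and let $K$ be given by Proposition 7. Apply Proposition 4 successively at the times $t_i=iT_K/2\le T_0$. By Proposition 7, each of these initial values is $K$-admissible. By uniqueness, the solutions on the intervals $[t_i,t_i+T_K]$ agree on overlaps.

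Every $t\in[T_K/2,T_0]$ lies in the second half of one of these intervals, where the time weight is bounded below. We thus obtain a regular solution with $\mathcal N_{T_0}\le C(T_0)$. The bounds on $\eta_r$ and $\eta/r$ are those of Proposition 6.

**The weighted estimates.** Every term of $\mathcal E$ and $\mathcal D$ with two or more spatial derivatives arises from $U$ or $U_t$ by repeating two operations: applying $D$, and dividing a vector by $\eta$. By Lemma 1(b),(c) and $\|\lambda\|_3\le C$, each operation maps $X^{k+1}$ to $X^k$ for $1\le k\le3$, and $X^1$ to $L^2(\delta^{2a}dy)$. The remaining terms are controlled by $\|U\|_V$, $\|U_t\|_V$ and $|U_{tt}|_2$. Since $\rho_0^{a\beta}\simeq\delta^a$,
$$\mathcal E\le C(\|\partial U\|_2^2+\|U_t\|_V^2),\qquad\mathcal D\le C\mathfrak D^2 .$$
The required estimates follow from the bound on $\mathcal N_{T_0}$.

**The solution is classical.** A function of $t$ that is bounded in $X^2$ and continuous in the sense of distributions is continuous into $C[0,1]$, by the compactness in Lemma 1(a). This applies to $\partial U$ on $[0,T_0]$, and to $(\partial U)_r$ and $U_t$ on compact subintervals of $(0,T_0]$. The regularity of $\eta$ follows from $\eta_t=U$ and $\lambda\in C([0,T_0];X^3)$.

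For $t>0$, both sides of (1) are now continuous on $0\le r<1$, so the equation holds there pointwise. Its left side is continuous up to $r=1$, because $\varrho^\gamma=(\rho_0^\beta)^{\gamma/\beta}h^\gamma$ and $\gamma/\beta>1$. So the equation extends to $r=1$.

**Boundary conditions and uniqueness.** Since $U/r$ is bounded, $U(t,0)=0$. For $t>0$ the function $N$ in (6) is bounded, so $|\theta|=|\mathcal IN|\le C|N|_\infty\delta$. At $r=1$ we have $\theta=hDU$. Hence $U_r(t,1)=0$, and this extends to $t=0$ by continuity. Uniqueness among all classical solutions was proved after (12). ∎
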